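\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\bigo}{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}

\title{A Short Proof of the Direct Scattering Theorem for the Focusing Nonlinear Schr\"odinger Equation with Step-like Oscillatory Initial Data}
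\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Grava, Jenkins, Zhang and Zhang on the reflection coefficients of initial data that approach two different elliptic travelling waves as $x\to\pm\infty$. After division by an explicit weight, the Jost solutions are Lipschitz functions of the quasi-momentum, by Cauchy's estimate. The behaviour at all band endpoints then follows from one removable-singularity argument. We also show that, when the bands overlap, the factorization defining the reflection coefficients exists exactly when a sign condition holds. This condition is absent from the original statement, which fails without it, for instance for a pure step with nested bands.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the direct scattering theorem of Grava, Jenkins, X.~Zhang and Z.~Zhang \cite[Theorem 1.3]{GJZZ}, together with a correction that it needs when spectral bands overlap. The theorem concerns the focusing nonlinear Schr\"odinger (NLS) equation
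\[
\ii u_t+\tfrac12u_{xx}+|u|^2u=0 .
\]
The spatial part of its Lax pair \cite{ZS} is the Zakharov--Shabat (ZS) problem
\begin{equation}\label{zs}
W_x=(-\ii z\sigma_3+U)W,\qquad
U=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
An elliptic travelling wave is a solution $u_e=\e^{\ii(vx-v^2t/2-\omega_0t)}\psi(x-vt-x_0)$ for which $|\psi|^2$ is an elliptic function. All its derivatives are bounded.

Scattering theory for \eqref{zs} on plane-wave backgrounds was developed in \cite{BK,DPVV}, and for Schr\"odinger operators on step-like finite-gap backgrounds in \cite{BET}. The paper \cite{GJZZ} treats data
\[
u_0(x)-u_e^\ell(x)\to0\quad(x\to-\infty),\qquad u_0(x)-u_e^r(x)\to0\quad(x\to+\infty),
\]
where $u_e^\ell$ and $u_e^r$ are elliptic waves at $t=0$. It factors the scattering coefficient $a(z)$ so that the inverse problem takes the form known from primitive potentials \cite{DZZ} and full soliton gases. The same scheme has been applied to coinciding bands \cite{GJZZ2}, to the Korteweg--de Vries equation \cite{XZhu} and to the defocusing NLS equation \cite{DZhu}. The solvability of the inverse problem \cite[Theorem 1.5]{GJZZ} is a separate statement and is not discussed here.

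\paragraph{Notational conventions.}
We write $\C^+$ for the upper half-plane, $F^*(z)=\overline{F(\bar z)}$, and $[v,w]=\det(v,w)$ for $v,w\in\C^2$. The columns of a matrix $W$ are $W_1,W_2$. The boundary values of $F$ from the left and right of an oriented arc are $F_+$ and $F_-$; they coincide where $F$ is analytic. The space $L^{p,q}$ consists of the $F$ with $(1+|\cdot|)^qF\in L^p$, and $\mathcal W^{k,1}$ is the Sobolev space. As in \cite{GJZZ}, a condition on $\R^-$ or $\R^+$ is imposed on every left or right half-line, respectively. Finally $s\in\{\ell,r\}$, $\infty_\ell=-\infty$ and $\infty_r=+\infty$.

\subsection{Statement of the result}

Following \cite{GJZZ}, we suppose that the spectrum of $u_e^s$ consists of $\R$, a simple arc $\Sigma^s\subset\C^+$ oriented from $z_1^s$ to $z_2^s$, and the mirror image of this arc. We call $\Sigma^s$ a \emph{band}, and put
\[
\Sigma=\Sigma^\ell\cup\Sigma^r,\qquad \Gamma=\Sigma^\ell\cap\Sigma^r .
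\]
The data on the mirror images are defined by Schwarz reflection, so we work in $\overline{\C^+}$ only.

Let $W_e^s$ and $\kappa_s=\e^{2\ii x_0^sE^s}$ be the background solution and the unimodular constant recalled in Section~\ref{s:elliptic}. Let $\Delta U^s$ be the matrix $U$ built from $\Delta u^s=u_0-u_e^s$. For $z$ on $\R$ or on either side of $\Sigma^s$, the Jost solution is defined by
\begin{equation}\label{volterra}
W^s(x;z)=W_e^s(x;z)+\int_{\infty_s}^xW_e^s(x;z)W_e^s(y;z)^{-1}\Delta U^s(y)W^s(y;z)\,\dd y .
\end{equation}
The columns $W_1^\ell$ and $W_2^r$ extend analytically to $\C^+\setminus\Sigma^\ell$ and $\C^+\setminus\Sigma^r$ (Proposition~\ref{p:jost}). The scattering coefficients are $a=[W_1^\ell,W_2^r]$ and
\[
b=[W_1^r,W_1^\ell]\ \text{ on }\R,\qquad
b_1=[W_1^r,W_1^\ell]\ \text{ on }\Sigma^r,\qquad
b_2=[W_2^r,W_2^\ell]\ \text{ on }\Sigma^\ell .
\]
The standing hypotheses are those of \cite[Assumption 1.2, Propositions 3.6--3.9]{GJZZ}.

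\begin{assumption}\label{assume}
The four endpoints $z_j^s$ are distinct, and $\Gamma$ is either empty or an arc on which the two orientations agree. The function $a$ has no zeros in $\overline{\C^+}$, limiting values included: $1/a$ is bounded on bounded subsets of $\C^+\setminus\Sigma$.
\end{assumption}

The reflection coefficients depend on a factorization of $a$. The following properties are among those required of it in \cite[Proposition 3.7]{GJZZ}.

\begin{definition}
A factorization $a=a_1a_2$ is \emph{admissible} if:
\begin{itemize}
\item[(F1)] $a_1$ is analytic in $\C^+\setminus\Sigma^\ell$, $a_2$ is analytic in $\C^+\setminus\Sigma^r$, and both extend continuously to $\R$ and to each side of $\Sigma$, except at the four endpoints;
\item[(F2)] $a_{1+}a_{2-}b_{1-}=-a_{1-}a_{2+}b_{1+}$ on $\inte\Gamma$;
\item[(F3)] $|a_2|=1$ on $\R$, and $a_2=1+\bigo(z^{-1})$ as $z\to\infty$;
\item[(F4)] $1/a_1$ and $1/a_2$ are bounded near the four endpoints.
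\end{itemize}
\end{definition}

On $\Sigma^\ell$, $\Sigma^r$ and $\R$ respectively, the reflection coefficients are
\begin{equation}\label{defr}
r_1=\frac{a_{2-}}{a_{1-}}\,\frac{\kappa_\ell^{-1}\e^{-2\ii x_0^rz}}{a_{1+}a_{2-}-\ii\kappa_\ell^{-1}b_{2-}},\qquad
r_2=\frac{a_{1+}}{a_{2+}}\,\frac{\kappa_r\e^{2\ii x_0^rz}}{a_{1+}a_{2-}+\ii\kappa_rb_{1+}},\qquad
\rho=\frac{b\,\e^{-2\ii x_0^rz}}{a_1a_2^*}.
\end{equation}
Let $Q^s(z)=\sqrt{(z-z_1^s)(z-z_2^s)}$, cut along $\Sigma^s$, with $Q^s\sim z$ at infinity. The direct scattering theorem reads as follows.

\begin{theorem}\label{t:main}
Let $u_0-u_e^\ell\in L^{1,2}(\R^-)$ and $u_0-u_e^r\in L^{1,2}(\R^+)$, and let Assumption~\ref{assume} hold. Then, for every admissible factorization:
\begin{itemize}
\item $r_1/Q^\ell_-$ extends to a continuous function without zeros on $\Sigma^\ell$. Thus $r_1$ is continuous and vanishes exactly like a square root at $z_1^\ell$ and $z_2^\ell$.
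\item The same holds for $r_2/Q^r_-$ and $r_2$ on $\Sigma^r$.
\item $\rho$ is continuous on $\R$. If also $u_0-u_e^\ell\in\mathcal W^{k,1}(\R^-)$ and $u_0-u_e^r\in\mathcal W^{k,1}(\R^+)$, $k\ge1$, then $\rho\in L^{2,n}(\R)$ for $n<k-\frac12$ and $\rho\in L^{1,m}(\R)$ for $m<k-1$. For the pure step, $u_0=u_e^\ell$ on $x<0$ and $u_0=u_e^r$ on $x>0$, the function $\rho$ is analytic on $\R$.
\end{itemize}
\end{theorem}

In \cite[Proposition 3.8]{GJZZ} the factors are given by Cauchy integrals, which on $\Gamma$ involve $\log(-b_{1+}/b_{1-})$ and so presuppose that this logarithm is defined and regular. The factorization is asserted there to be admissible in all cases. The next theorem constructs it and shows exactly when this is possible.

\begin{theorem}\label{t:exist}
Keep the hypotheses of Theorem~\ref{t:main}.
\begin{enumerate}
\item If $\Gamma=\emptyset$, there is a unique admissible factorization.
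\item Let $\Gamma$ be an arc, and let $b_{1+}/b_{1-}$, extended by continuity if necessary, be locally H\"older continuous and without zeros on $\inte\Gamma$. (This is automatic if $b_{1\pm}\neq0$ there.) For a continuous branch of the square root, the function
\[
\delta=\frac{\ii\kappa_rb_{1+}}{\sqrt{-a_+a_-\,b_{1+}/b_{1-}}}
\]
tends to $1$ or $-1$ at each end of $\Gamma$. If the two limits agree, there is a unique admissible factorization. If they differ, $r_1r_2$ is unbounded for every factorization satisfying {\rm(F1)} and {\rm(F2)}.
\end{enumerate}
\end{theorem}

By uniqueness, the integrals of \cite{GJZZ} define the same factors as ours whenever they have the properties asserted there. We thus recover \cite[Theorem 1.3]{GJZZ} with no further condition for disjoint bands, and for overlapping bands in all the cases in which it can hold. The sign condition cannot be dropped: Section~\ref{s:step} gives a pure step that meets all the other hypotheses and violates it.

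The proof in \cite{GJZZ} estimates theta-function kernels term by term, represents $a$ by Cauchy integrals with a second quartic radical, follows the factors through a list of endpoint cases, and expands the Neumann iterates at infinity. Here one application of Cauchy's estimate replaces the kernel estimates. Dividing the Jost solutions by an explicit weight makes every jump H\"older continuous on all of $\Sigma$, so all endpoints are treated alike and no representation of $a$ is needed. The decay of $b$ comes from unitarity and a Riccati equation.

Several ingredients are borrowed. The factorization and the use of the background propagator as an entire Volterra kernel are from \cite{GJZZ}. Working in a local parameter at band edges under a moment condition is classical; see \cite{BET}. The scalar jump problems are solved as in \cite{Mus}. The Riccati series is standard \cite{FT}, and comparing a solution with its truncation is the superadiabatic method; see \cite{BJT}. No result of \cite{GJZZ} on the perturbed problem is used.

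Section~\ref{s:elliptic} recalls the background solution and proves the kernel estimate. Section~\ref{s:pert} proves both theorems and works out the pure step. The proofs of two propositions on the Jost solutions are in the Appendix.

\section{Elliptic travelling waves}\label{s:elliptic}

In this section we consider one background and drop the index $s$, so $\Sigma$ is a single band. Let $\mathcal S$ be the elliptic curve branched at $z_1,z_2,\bar z_1,\bar z_2$, with its two sheets glued along $\Sigma$ and $\overline\Sigma$. The quasi-momentum $p$ is the Abelian integral on $\mathcal S$ with real periods and $p(z_2)=0$ whose only poles are at infinity, where $p=\pm(z+E+\bigo(z^{-1}))$ with $E\in\R$. The function $\im p$ is single-valued and changes sign with the sheet. Its zero set is the spectrum.

We use the following classical properties of the Baker--Akhiezer function \cite{BBEIM,KS}, in the normalization of \cite[Section 2]{GJZZ}.

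\begin{fact}\label{fact}
The background solution $W_e(x;z)=O(x;z)\e^{-\ii(x-x_0)(p(z)-E)\sigma_3}$ solves \eqref{zs} with $u=u_e$, has determinant $1$, is analytic off $\Sigma\cup\overline\Sigma$, and is unitary for real $z$. Its boundary values on $\inte\Sigma$ are continuous, and
\begin{equation}\label{jump}
W_{e,1+}=\ii\kappa^{-1}W_{e,2-},\qquad W_{e,2+}=\ii\kappa W_{e,1-},\qquad\kappa=\e^{2\ii x_0E}.
\end{equation}
Uniformly in $x\in\R$, the matrix $O$ is analytic at infinity with $O=I+\bigo(z^{-1})$, and
\begin{equation}\label{Obound}
|O(x;z)|\le C\big(1+|z-z_1|^{-1/4}+|z-z_2|^{-1/4}\big),\qquad \im z\ge0 .
\end{equation}
\end{fact}

The uniformity holds because $x$ enters the theta-function formula for $O$ only through a unitary conjugation and a real phase taken modulo $2\pi$.

On the first sheet $\im p>0$ in $\C^+\setminus\Sigma$, since this set is connected and $p\sim z$. The two sides of $\Sigma$ form a simple closed curve on $\mathcal S$. At a zero of $\dd p$ on this curve at least four branches of $\{\im p=0\}$ would meet, so there is no such zero. Hence $\zeta=p-p(P)$ is a local coordinate at every point $P$ of the curve, and $\{\im\zeta>0\}$ lies on the first sheet. At an endpoint $\zeta$ is odd under the exchange of sheets, so $\zeta^2$ is an analytic function of $z$ with a simple zero. In particular $\Sigma$ is a regular analytic arc, endpoints included.

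The weight is defined as follows. With the cut $\Sigma$ and $\omega(\infty)=1$, put
\[
\omega=\Big(\frac{z-z_2}{z-z_1}\Big)^{1/4},\qquad
\alpha=\frac{\omega+\omega^{-1}}2,\qquad \beta=\frac{\omega-\omega^{-1}}2 .
\]
Since $\omega_+=\ii\omega_-$, we have
\begin{equation}\label{alpha}
\alpha_+=\ii\beta_-,\qquad\beta_+=\ii\alpha_-,\qquad
\alpha\beta=\frac{z_1-z_2}{4Q},\qquad
\alpha_+\alpha_-=\frac{\ii(z_1-z_2)}{4Q_-}.
\end{equation}
Thus $\alpha$ and $\beta$ have no finite zeros, and both have exact order $|z-z_j|^{-1/4}$ at $z_j$.

\begin{lemma}\label{l:kernel}
Let $P$ and $\zeta$ be as above. For $y\le x$ put $\tau=1+x-y$ and
\[
\phi(x)=\e^{\ii xp}\,W_{e,1}(x)/\alpha,\qquad K(x,y)=\e^{\ii(x-y)p}\,W_e(x)W_e(y)^{-1}.
\]
There are $\varepsilon,C>0$, independent of $x$ and $y$, such that for $|\zeta|\le\varepsilon$ and $\im\zeta\ge0$,
\[
|\phi|+|\partial_\zeta\phi|\le C,\qquad |K|\le C\tau,\qquad|\partial_\zeta K|\le C\tau^2 .
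\]
The same holds for $\e^{-\ii xp}W_{e,2}(x)/\alpha$ and $\e^{-\ii(x-y)p}W_e(x)W_e(y)^{-1}$ when $y\ge x$ and $\tau=1+y-x$.
\end{lemma}

\begin{proof}
Take $\varepsilon$ so that the chart contains $|\zeta|\le4\varepsilon$. By \eqref{jump} and \eqref{alpha}, $W_{e,1}/\alpha$ continues across $\Sigma$ to the second sheet as $\kappa^{-1}W_{e,2}/\beta$. By \eqref{Obound}, $\phi$ is then bounded on the punctured disc, uniformly in $x$. So it is analytic in the whole disc, and Cauchy's estimate bounds $\partial_\zeta\phi$.

The matrix $W_e(x)W_e(y)^{-1}$ solves \eqref{zs} and equals $I$ at $x=y$, so it is entire in $z$. Hence $K$ is analytic in $\zeta$, and \eqref{Obound} gives
\[
|K|\le C|\zeta|^{-1}\e^{(x-y)(|\im\zeta|-\im\zeta)} .
\]
Let $|\zeta_0|\le\varepsilon$ and $\im\zeta_0\ge0$. One of the two circles about $\zeta_0$ with radii $\varepsilon/\tau$ and $3\varepsilon/\tau$ stays at distance at least $\varepsilon/\tau$ from $0$. On that circle $\im\zeta\ge-3\varepsilon/\tau$, so $|K|\le C\tau$. Cauchy's estimates at $\zeta_0$ give both bounds. The last assertion is proved in the same way.
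\end{proof}

\section{Perturbative argument}\label{s:pert}

From now on the hypotheses of Theorem~\ref{t:main} hold, and again $\Sigma=\Sigma^\ell\cup\Sigma^r$. Because the bands are analytic arcs with distinct endpoints, each end of $\Gamma$ is an endpoint of one band and an interior point of the other. So $\Sigma$ is one smooth arc or two disjoint ones. Put
\[
f=W_1^\ell(0;z),\qquad g=W_2^r(0;z),\qquad \hat f=f/\alpha^\ell,\qquad\hat g=g/\alpha^r .
\]
The next two propositions are proved in Appendices~\ref{a:jost} and~\ref{a:decay}.

\begin{proposition}\label{p:jost}
The Jost solutions $W^s$ have determinant $1$, are unitary for real $z$, and satisfy \eqref{jump} on $\inte\Sigma^s$. The function $\hat f$ is analytic in $\C^+\setminus\Sigma^\ell$. It extends continuously to $\R$ and to both sides of $\Sigma^\ell$, endpoints included, and near $\Sigma^\ell$ it is locally Lipschitz in $\zeta$. The same holds for $\hat g$ and $\Sigma^r$.
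\end{proposition}

\begin{proposition}\label{p:decay}
If $u_0-u_e^\ell\in\mathcal W^{k,1}(\R^-)$ and $u_0-u_e^r\in\mathcal W^{k,1}(\R^+)$, $k\ge1$, then $b(z)=\bigo(|z|^{-k})$ as $z\to\pm\infty$.
\end{proposition}

By \eqref{jump}, all the data on the bands are Wronskians of $f_\pm$ and $g_\pm$. Away from the endpoints, $a_\pm=[f_\pm,g_\pm]$ and
\begin{align}
&[f_+,f_-]=-\ii\kappa_\ell^{-1},&&-\ii\kappa_\ell^{-1}b_{2-}=[f_+,g_-]&&\text{on }\Sigma^\ell,\label{wl}\\
&[g_+,g_-]=\ii\kappa_r,&&\ii\kappa_rb_{1+}=[f_+,g_-],\quad \ii\kappa_rb_{1-}=-[f_-,g_+]&&\text{on }\Sigma^r.\label{wr}
\end{align}
The Pl\"ucker identity for four vectors in $\C^2$ then gives
\begin{equation}\label{plucker}
[f_+,g_+][f_-,g_-]-[f_+,g_-][f_-,g_+]=[f_+,f_-][g_+,g_-]=\kappa_r/\kappa_\ell\qquad\text{on }\inte\Gamma .
\end{equation}
We define the weighted Wronskians
\[
\hat a=[\hat f,\hat g]=\frac{a}{\alpha^\ell\alpha^r},\qquad
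A_{\sigma\sigma'}=[\hat f_\sigma,\hat g_{\sigma'}]\quad(\sigma,\sigma'=\pm),\qquad
H=\frac{A_{++}A_{-+}}{A_{--}A_{+-}} .
\]

\begin{lemma}\label{l:A}
The functions $A_{\sigma\sigma'}$ are H\"older continuous on $\Sigma$, and $\hat a_\pm=A_{\pm\pm}$ have no zeros on $\Sigma$. Moreover
\begin{equation}\label{off}
A_{+-}A_{-+}=A_{++}A_{--}\qquad\text{on }\Sigma\setminus\inte\Gamma .
\end{equation}
Hence $H$ is H\"older continuous and has no zeros on a neighbourhood of this set in $\Sigma$.
\end{lemma}

\begin{proof}
H\"older continuity follows from Proposition~\ref{p:jost}, since $\zeta$ is analytic in $z$ inside a band and behaves like $(z-c)^{1/2}$ at an endpoint $c$. Away from the endpoints $\hat a_\pm\ne0$ by Assumption~\ref{assume}. If $\hat a$ tended to $0$ at $c$ from one side, then on that side $\hat a=\bigo(|z-c|^{1/2})$ and so $a=\bigo(|z-c|^{1/4})$, against the same assumption. Finally, off $\inte\Gamma$ either $\hat f_+=\hat f_-$ or $\hat g_+=\hat g_-$, which gives \eqref{off}.
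\end{proof}

\subsection{The symmetric factorization}

Let $a=a_1a_2$ satisfy (F1) and (F2). Put $\hat a_1=a_1/\alpha^\ell$ and $\hat a_2=a_2/\alpha^r$, so that $\hat a=\hat a_1\hat a_2$. By \eqref{wr}, condition (F2) says that
\begin{equation}\label{defd}
d:=\frac{[f_+,g_-]}{a_{1+}a_{2-}}=\frac{[f_-,g_+]}{a_{1-}a_{2+}} .
\end{equation}
These quotients are the diagonal entries of the jump of the matrix $(f/a_1,\,g/a_2)$. On $\Sigma\setminus\Gamma$ both equal $1$, by (F1). Eliminating $\hat a_{1\pm}=A_{\pm\pm}/\hat a_{2\pm}$ turns \eqref{defd} into the equivalent relation
\begin{equation}\label{a2jump}
(\hat a_{2+}/\hat a_{2-})^2A_{--}A_{+-}=A_{++}A_{-+}.
\end{equation}
By \eqref{wl} and \eqref{wr}, the second denominator in both $r_1$ and $r_2$ in \eqref{defr} is $a_{1+}a_{2-}(1+d)$. Therefore
\begin{equation}\label{rd}
r_1=\frac{\kappa_\ell^{-1}\e^{-2\ii x_0^rz}}{a_{1+}a_{1-}(1+d)},\qquad
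r_2=\frac{\kappa_r\e^{2\ii x_0^rz}}{a_{2+}a_{2-}(1+d)} .
\end{equation}
Multiplying the two quotients in \eqref{defd} and using \eqref{plucker}, we find
\begin{equation}\label{dsq}
1-d^2=\frac{\kappa_r}{\kappa_\ell\,a_+a_-}\neq0,\qquad r_1r_2=\frac{1-d}{1+d}\qquad\text{on }\inte\Gamma .
\end{equation}

We use the Plemelj--Privalov theorem in the following form \cite[Chapters 2 and 4]{Mus}. If $\nu$ is H\"older continuous on a smooth arc, then $\mathcal C\nu(z)=\frac1{2\pi\ii}\int\frac{\nu(\xi)}{\xi-z}\,\dd\xi$ extends continuously to each side of the interior of the arc, and to each endpoint at which $\nu$ vanishes. Its jump is $(\mathcal C\nu)_+-(\mathcal C\nu)_-=\nu$.

\begin{proposition}\label{p:ends}
For an admissible factorization, $\hat a_1$ and $\hat a_2$ extend continuously and without zeros to each side of $\Sigma$, the four endpoints included.
\end{proposition}

\begin{proof}
Away from the endpoints this follows from (F1) and Lemma~\ref{l:A}. Let $c$ be an endpoint. In a small disc about $c$, the set $\Sigma$ is an arc that passes through $c$ or ends at $c$. In the second case the four $A_{\sigma\sigma'}(c)$ coincide, so $H(c)=1$. Choose a continuous $\log H$ on this arc, vanishing at $c$ in the second case. By \eqref{a2jump},
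\[
F=\hat a_2^2\,\e^{-\mathcal C\log H}
\]
has no jump, so it is analytic in a punctured neighbourhood of $c$.

By (F4) and Lemma~\ref{l:A}, both $1/\hat a_2=\alpha^r/a_2$ and $\hat a_2=\hat a\,\alpha^\ell/a_1$ are $\bigo(|z-c|^{-1/4})$. Hence $F^{\pm1}=\bigo(|z-c|^{-1/2})$, so the singularity is removable and $F(c)\neq0$. Thus $\hat a_2^2$ has a nonzero limit at $c$ from each side of $\Sigma$. So do its continuous square root $\hat a_2$ and the quotient $\hat a_1=\hat a/\hat a_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:ends}, $d=A_{+-}/(\hat a_{1+}\hat a_{2-})$ is continuous on $\Sigma$. It equals $1$ off $\Gamma$, hence also at the ends of $\Gamma$, and $d^2\ne1$ on $\inte\Gamma$ by \eqref{dsq}. So $1+d$ has no zeros. Now \eqref{rd} and \eqref{alpha} give
\[
\frac{r_1}{Q^\ell_-}=\frac{4\kappa_\ell^{-1}\e^{-2\ii x_0^rz}}{\ii(z_1^\ell-z_2^\ell)\,\hat a_{1+}\hat a_{1-}(1+d)},\qquad
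\frac{r_2}{Q^r_-}=\frac{4\kappa_r\e^{2\ii x_0^rz}}{\ii(z_1^r-z_2^r)\,\hat a_{2+}\hat a_{2-}(1+d)} .
\]
The right-hand sides are continuous and have no zeros. This proves the first two assertions.

On $\R$, (F3) gives $\rho=(b/a)\,a_2^2\,\e^{-2\ii x_0^rz}$. Since $W^r$ is unitary with determinant $1$, we have $W_1^r(0;z)=(\bar g_2,-\bar g_1)^T$ and $|a|^2+|b|^2=1$. Hence $b$ and $\rho$ are continuous. Under the Sobolev hypothesis, Proposition~\ref{p:decay} gives $|a|\to1$ and $\rho=\bigo(|z|^{-k})$, which implies the stated integrability. For the pure step $W^s(0;z)=W_e^s(0;z)$, so $a$ and $b$ are analytic near $\R$. So is $a_2$, by (F3) and Schwarz reflection, and therefore so is $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
\emph{The obstruction.} By \eqref{wr} and \eqref{plucker}, $\delta^2=1-\kappa_r/(\kappa_\ell a_+a_-)$. By Lemma~\ref{l:A}, $|a_\pm|\to\infty$ at the ends of $\Gamma$, so $\delta$ tends to $1$ or $-1$ at each end. If (F1) and (F2) hold, then $a_{1+}a_{2-}$ is a continuous square root of $-a_+a_-b_{1+}/b_{1-}$, so $d=\delta$ or $d=-\delta$ throughout $\inte\Gamma$. If the limits of $\delta$ differ, then $d\to-1$ at one end, and $r_1r_2$ is unbounded by \eqref{dsq}.

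\emph{Existence.} Let $\Gamma$ be empty, or let the limits agree. On $\inte\Gamma$, the ratio $A_{+-}/A_{-+}$ is $b_{1+}/b_{1-}$ times a smooth nonzero factor. Together with Lemma~\ref{l:A}, this shows that $H$ is H\"older continuous and has no zeros on $\Sigma^r$. Let $h$ be a continuous square root of $H$ there.

Consider the continuous function $hA_{+-}/A_{++}$. Off $\inte\Gamma$ it takes the values $\pm1$, by \eqref{off}. On $\inte\Gamma$ it is $\delta$ or $-\delta$, because $\alpha^\ell_+\alpha^r_-A_{++}/h$ is a continuous square root of $-a_+a_-b_{1+}/b_{1-}$. We may therefore choose the sign of $h$ so that
\begin{equation}\label{hsign}
h=A_{++}/A_{+-}\qquad\text{on }\Sigma^r\setminus\inte\Gamma .
\end{equation}
In particular $h=1$ at both ends of $\Sigma^r$. Let $n$ be the winding number of $h$ about $0$.

The function $\varphi=z-\frac12(z_1^r+z_2^r)+Q^r$ has no zeros, even on the cut, and $\varphi\sim2z$. By the argument principle, $\varphi_-/\varphi_+$ is a loop from $1$ to $1$ with winding number $1$. Hence $\nu=\log\big(h\,(\varphi_+/\varphi_-)^n\big)$ has a H\"older continuous branch that vanishes at both ends of $\Sigma^r$. Define
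\[
Y=\varphi^{-n}\e^{\mathcal C\nu},\qquad a_2=\frac{\alpha^rY}{(\alpha^rY)^*},\qquad a_1=\frac a{a_2}.
\]
Then (F3) holds. The denominator of $a_2$ is analytic and has no zeros in $\overline{\C^+}$. So $\hat a_2$ and $\hat a_1$ are continuous and nonzero up to each side of $\Sigma$, which gives (F4), and $\hat a_{2+}/\hat a_{2-}=h$ on $\Sigma^r$. Since $h^2=H$, relation \eqref{a2jump} holds, and this is (F2). On $\Sigma^r\setminus\Sigma^\ell$ we have $A_{+-}=A_{--}$, so \eqref{hsign} shows that $\hat a_1$ has no jump there. Being bounded, $\hat a_1$ extends analytically across this set. This gives (F1).

\emph{Uniqueness.} For two admissible factorizations, $(a_2/\tilde a_2)^2$ has no jump, by \eqref{a2jump}. By Proposition~\ref{p:ends} it is analytic and has no zeros in $\C^+$. It has modulus $1$ on $\R$ and tends to $1$ at infinity, so it equals $1$ by reflection and Liouville's theorem. The normalization in (F3) then gives $a_2=\tilde a_2$.
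\end{proof}

\begin{remark}
Nothing is lost by excluding bands that cross at an interior point. At such a point (F1) would give $[f_\sigma,g_{\sigma'}]=a_{1\sigma}a_{2\sigma'}$ in the four adjacent sectors. The left side of \eqref{plucker} would then vanish, so no admissible factorization exists.
\end{remark}

\subsection{Example of a pure step}\label{s:step}

Consider the pure step between two dn waves with overlapping bands $\Sigma^s=[\ii\eta_1^s,\ii\eta_2^s]$, distinct endpoints, and $x_0^s=0$. Then $\kappa_s=1$. At $x=x_0^s$ the theta quotients in $O$ equal $1$, and, as in \cite[Section 3.2]{GJZZ},
\[
W^s(0;z)=\frac12\begin{pmatrix}\gamma_s+\gamma_s^{-1}&\gamma_s-\gamma_s^{-1}\\\gamma_s-\gamma_s^{-1}&\gamma_s+\gamma_s^{-1}\end{pmatrix},\qquad
\gamma_s=\left(\frac{(z-\ii\eta_2^s)(z+\ii\eta_1^s)}{(z+\ii\eta_2^s)(z-\ii\eta_1^s)}\right)^{1/4},
\]
with $\gamma_s(\infty)=1$. Writing $\lambda=\gamma_\ell/\gamma_r$, we get $a=\frac12(\lambda+\lambda^{-1})$ and $b_1=\frac12(\lambda-\lambda^{-1})$.

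The rational function $\gamma_s^4$ has degree two and maps each of the two cuts onto $[-\infty,0]$. So $|\arg\gamma_s|<\pi/4$ off the cuts, and $\arg\gamma_{s\pm}=\pm\pi/4$ on $\inte\Sigma^s$. It follows that $\re\lambda>0$, boundary values included, and that $\lambda_+=\lambda_->0$ on $\inte\Gamma$. Also $|a|\to\infty$ at the four endpoints. Thus all the hypotheses of Theorems~\ref{t:main} and~\ref{t:exist} hold, with $b_{1+}/b_{1-}=1$ and
\[
\delta=\pm\frac{1-\lambda^2}{1+\lambda^2}.
\]

If $\eta_1^\ell<\eta_1^r<\eta_2^\ell<\eta_2^r$, which is the example of \cite{GJZZ}, then $\lambda\to0$ at both ends of $\Gamma$. The limits of $\delta$ agree, and Theorem~\ref{t:main} applies.

If the bands are nested, $\eta_1^r<\eta_1^\ell<\eta_2^\ell<\eta_2^r$, then $\lambda\to\infty$ at $\ii\eta_1^\ell$ and $\lambda\to0$ at $\ii\eta_2^\ell$. The limits of $\delta$ differ. By \eqref{dsq}, every factorization satisfying (F1) and (F2) has $r_1r_2=\lambda^2$ or $r_1r_2=\lambda^{-2}$ on $\inte\Gamma$, and both are unbounded. So $r_1$ and $r_2$ cannot both be continuous. This configuration is allowed in \cite[Figure 6(b)]{GJZZ}, and Theorem~1.3 of that paper fails for it as stated.

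\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{p:jost}}\label{a:jost}

We treat $s=\ell$ and drop the index; the case $s=r$ uses the last assertion of Lemma~\ref{l:kernel}.

For $z$ on $\R$ or on either side of $\inte\Sigma$, the matrix $W_e$ is bounded in $x$. So the Volterra equation \eqref{volterra} has a unique solution bounded on $x\le0$, and $W-W_e\to0$ as $x\to-\infty$. The kernel is entire in $z$, so $W$ inherits \eqref{jump} by uniqueness. The quantities $\det W$ and, for real $z$, $W^\dagger W$ do not depend on $x$, so they equal their limits $1$ and $I$.

In terms of $m(x)=\e^{\ii xp}W_1(x)/\alpha$, the first column of \eqref{volterra} reads
\[
m=\phi+\mathcal Km,\qquad(\mathcal Km)(x)=\int_{-\infty}^xK(x,y)\Delta U(y)m(y)\,\dd y ,
\]
and $\hat f=m(0)$. We solve this equation in the bounded continuous functions on $x\le0$. For $y\le x\le0$ we have $\tau\le1+|y|$. On the half-disc of Lemma~\ref{l:kernel}, therefore,
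\[
\|\mathcal K^j\|\le\frac{(C\|\Delta u\|_{L^{1,1}})^j}{j!},\qquad
\|\mathcal K(\zeta)-\mathcal K(\zeta')\|\le C\|\Delta u\|_{L^{1,2}}\,|\zeta-\zeta'| .
\]
So $(1-\mathcal K)^{-1}$ is uniformly bounded, and it is Lipschitz in $\zeta$ by the resolvent identity. Since $\phi$ is bounded and Lipschitz, so is $m=(1-\mathcal K)^{-1}\phi$.

Near a point of $\overline{\C^+}\setminus\Sigma$, the functions $\phi$ and $K$ are analytic in $z$. They are uniformly bounded for $\im z\ge0$, by \eqref{Obound} and $\im p\ge0$. The Neumann series converges uniformly, so $m(0)$ is analytic in $\C^+\setminus\Sigma$ and continuous up to $\R$. It does not depend on the local branch of $p$, because the equation for $W_1$ does not. \qed

\subsection{Proof of Proposition~\ref{p:decay}}\label{a:decay}

If $w$ solves \eqref{zs}, then $\mu=w_2/w_1$ solves the Riccati equation
\[
\mathcal R_u(\mu):=\mu'-2\ii z\mu+\bar u+u\mu^2=0 .
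\]
Its formal solution $\sum_{j\ge1}c_jz^{-j}$ is given by $2\ii c_1=\bar u$ and $2\ii c_{j+1}=c_j'+u\sum_{n=1}^{j-1}c_nc_{j-n}$. Thus $c_j$ is a polynomial in the derivatives of $u$ and $\bar u$ of order less than $j$. The truncation $\mu_k[u]=\sum_{j\le k}c_jz^{-j}$ satisfies
\begin{equation}\label{resid}
\mathcal R_u(\mu_k[u])=z^{-k}\big((2\ii)^{-k}\bar u^{(k)}+\mathcal P\big),
\end{equation}
where $\mathcal P$ is a polynomial in $z^{-1}$ and the derivatives of $u$ and $\bar u$ of order less than $k$.

Fix $s$ and work on the half-line between $0$ and $\infty_s$, with $z$ real and large. By Fact~\ref{fact}, the exact solution $\mu_e=O_{21}/O_{11}$ of $\mathcal R_{u_e}(\mu_e)=0$ is analytic and vanishes at $z=\infty$, uniformly in $x$. Its Laurent coefficients obey the recursion, so $\epsilon=\mu_e-\mu_k[u_e]$ is $\bigo(z^{-k-1})$ uniformly in $x$. Put $\mu=\mu_k[u_0]+\epsilon$ and $\mathcal R=\mathcal R_{u_0}(\mu)$. Subtracting $\mathcal R_{u_e}(\mu_e)=0$, we obtain
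\[
\mathcal R=\mathcal R_{u_0}(\mu_k[u_0])-\mathcal R_{u_e}(\mu_k[u_e])+2\epsilon\big(u_0\mu_k[u_0]-u_e\mu_k[u_e]\big)+\epsilon^2\Delta u .
\]
The derivatives of $u_0$ and $u_e$ of order less than $k$ are bounded. So \eqref{resid} gives $|\mathcal R|\le C|z|^{-k}\sum_{j\le k}|\Delta u^{(j)}|$, and $\|\mathcal R\|_{L^1}=\bigo(|z|^{-k})$.

Let $w=W_1^s$, $v=(1,\mu)^T$ and $D=[w,v]$. Differentiating in $x$,
\[
D'=(\ii z-u_0\mu)D+w_1\mathcal R,\qquad
|v|'=-\re(u_0\mu)\,|v|+\re(\bar\mu\mathcal R)/|v| .
\]
Since $z$ is real and $|w|=1$, we have $|D|\le|v|$ and $\big|(|D|/|v|)'\big|\le2|\mathcal R|$. As $x\to\infty_s$, both $w-W_{e,1}$ and $\mu-\mu_e$ tend to $0$, so $D\to0$. Hence $D(0)=\bigo(|z|^{-k})$.

Finally, $u_0\in C^{k-1}(\R)$, so $\mu_0=\mu_k[u_0](0)$ does not depend on $s$. We have shown that $D^s=[W_1^s(0;z),(1,\mu_0)^T]$ is $\bigo(|z|^{-k})$ for both values of $s$. Therefore
\[
b=W^\ell_{11}(0;z)\,D^r-W^r_{11}(0;z)\,D^\ell=\bigo(|z|^{-k}).\tag*{\qed}
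\]

\begin{thebibliography}{99}\small

\bibitem{BBEIM} E.~D.~Belokolos, A.~I.~Bobenko, V.~Z.~Enol'skii, A.~R.~Its and V.~B.~Matveev, \textit{Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, 1994.

\bibitem{BJT} V.~Betz, A.~Joye and S.~Teufel, ``Emergence of exponentially small reflected waves'', arXiv:0804.3717.

\bibitem{BK} G.~Biondini and G.~Kova\v{c}i\v{c}, ``Inverse scattering transform for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions'', J. Math. Phys. 55 (2014), 031506.

\bibitem{BET} A.~Boutet de Monvel, I.~Egorova and G.~Teschl, ``Inverse scattering theory for one-dimensional Schr\"odinger operators with steplike finite-gap potentials'', J. Anal. Math. 106 (2008), 271--316.

\bibitem{DPVV} F.~Demontis, B.~Prinari, C.~van der Mee and F.~Vitale, ``The inverse scattering transform for the focusing nonlinear Schr\"odinger equation with asymmetric boundary conditions'', J. Math. Phys. 55 (2014), 101505.

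\bibitem{DZZ} S.~Dyachenko, D.~Zakharov and V.~Zakharov, ``Primitive potentials and bounded solutions of the KdV equation'', Physica D 333 (2016), 148--156.

\bibitem{FT} L.~D.~Faddeev and L.~A.~Takhtajan, \textit{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.

\bibitem{GJZZ} T.~Grava, R.~Jenkins, X.~Zhang and Z.~Zhang, ``Direct scattering of the focusing nonlinear Schr\"odinger equation with step-like oscillatory initial data'', arXiv:2603.02855.

\bibitem{GJZZ2} T.~Grava, R.~Jenkins, X.~Zhang and Z.~Zhang, ``Inverse scattering for the focusing nonlinear Schr\"odinger equation with elliptic background and full soliton gas'', arXiv:2606.08321.

\bibitem{KS} V.~Kotlyarov and D.~Shepelsky, ``Planar unimodular Baker--Akhiezer function for the nonlinear Schr\"odinger equation'', Ann. Math. Sci. Appl. 2 (2017), 343--384.

\bibitem{Mus} N.~I.~Muskhelishvili, \textit{Singular Integral Equations}, Noordhoff, 1953.

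\bibitem{ZS} V.~E.~Zakharov and A.~B.~Shabat, ``Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media'', Sov. Phys. JETP 34 (1972), 62--69.

\bibitem{DZhu} D.~Zhu, ``The direct scattering problem for the defocusing nonlinear Schr\"odinger equation with step-like periodic background'', arXiv:2608.06889.

\bibitem{XZhu} X.~Zhu, ``Direct scattering for the KdV equation with a step-like finite-gap potential: a Riemann--Hilbert approach'', arXiv:2603.02905.

\end{thebibliography}

\end{document}
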